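\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem*{ThMom}{Theorem (Momose \cite{Mo}, in the form of \cite[Theorem 1]{LV})}
\newtheorem*{Question}{Question}
\newtheorem*{ThI}{Theorem I (An irreducibility criterion)}
\newtheorem*{ThII}{Theorem II (Momose's theorem in cyclotomic towers)}
\newtheorem*{ThIII}{Theorem III (Arbitrary conductor)}
\newtheorem*{Cor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
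\newtheorem{notations}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{notintro}{Notation}
\newtheorem*{rmqintro}{Remarks}

\title{Isogeny characters and irreducibility criteria\\ over cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Momose classified the isogeny characters of prime degree $p$ of elliptic curves over a number field $K$, for $p$ above a bound $C_K$. David gave an explicit $C_K$, which is at least exponential in the degree $d$ of $K$. For curves without complex multiplication, we show that one can take $C_K=O(d^{12/5+\eps})$ along the cyclotomic $\Z_\ell$-extensions of any number field. We also prove an irreducibility criterion whose bound is polynomial in the degree and in the conductor of one cyclic subfield. Over a real cyclic field of conductor $m$, we show that prime isogeny degrees are $O(m^{7/2+\eps})$.
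\end{abstract}

\section*{Introduction}

This paper concerns isogenies of prime degree of elliptic curves over number fields of large degree. It contains three results. The first is an irreducibility criterion whose bound involves no class number, regulator or auxiliary prime (Theorem~I). The second, which is the main one, makes the bound in Momose's classification of isogeny characters polynomial in the degree along every cyclotomic tower (Theorem~II). The third treats cyclotomic extensions of arbitrary conductor (Theorem~III).

Let $K\subset\aQ$ be a number field of degree $d_K$, with absolute Galois group $G_K$. Let $E$ be an elliptic curve over $K$ \emph{without complex multiplication} over $\aQ$. For a prime $p$, let $\varphi_{E,p}$ be the representation of $G_K$ on $E[p]$, and let $\chi_p$ be the cyclotomic character. When $\varphi_{E,p}$ is reducible, we choose a stable subgroup $W$ of order $p$. The group $G_K$ acts on $W$ through the \emph{isogeny character} $\lambda$. Two pairs $(E,W)$ and $(E',W')$ are called \emph{isogenous} if some isogeny over $\aQ$ of degree prime to $p$ carries one to the other.

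For $K=\Q$, Mazur \cite{Ma} proved that $\varphi_{E,p}$ is irreducible when $p>163$. Over other fields one has the following classification.

\begin{ThMom}
There is a bound $C_K$ such that, if $p>C_K$ and $\varphi_{E,p}$ is reducible, one of the following holds.
\begin{description}
\item[Supersingular type] $\lambda^{12}=\chi_p^6$.
\item[Ordinary type] $\lambda^{12}=\psi^{12}$, where the character $\psi$ occurs in the $p$-torsion of an elliptic curve over $K$ with complex multiplication defined over $K$.
\end{description}
\end{ThMom}

For $K$ Galois over $\Q$, David \cite{Da} gave a formula for $C_K$ in terms of the degree, the class number $h_K$, the regulator and the discriminant. She derived it from irreducibility criteria for curves with prescribed reduction types. Her bound exceeds $3^{12d_Kh_K}$. Larson and Vaintrob \cite{LV} and Banwait and Derickx \cite{BD1} gave effective versions for all $K$, with bounds that are also at least exponential in $d_K$. For certain signatures of $\lambda$, the paper \cite{BD2} gives bounds that depend only on $d_K$ and are doubly exponential in it. Turcas \cite{Tu} deduces a bound depending only on $d_K$ from the Bombieri--Lang conjecture. He also reports \cite[\S1.4]{Tu} that Alp\"oge has announced, without releasing proofs, the unconditional bound $2^{2^{2^{20}}}d_K^4$ in Serre's uniformity question. We do not use this announcement.

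\begin{Question}
How slowly can $C_K$ grow when $K$ is enlarged by roots of unity?
\end{Question}

\begin{notintro}
We fix $\eps>0$. A symbol $C(\cdot)$ denotes an effective constant depending only on its arguments. For a finite set $S$ of primes, $\Q_S$ is the compositum of the cyclotomic $\Z_\ell$-extensions of $\Q$ for $\ell\in S$.
\end{notintro}

\begin{ThI}
Let $F\subset K$ be cyclic over $\Q$, of degree at least $3$ and of conductor $m$. Let $\mathcal E(K;F)$ be the set of curves $E$ over $K$ without complex multiplication such that $F\subset\Q(j(E'))$ for every $E'$ isogenous to $E$ over $\aQ$. Then $\varphi_{E,p}$ is irreducible for all $E\in\mathcal E(K;F)$ and all
\[
p>C(\eps)\,\bigl(d_K^4+d_K^2m^2\bigr)^{1+\eps}.
\]
\end{ThI}

These families contain families defined by reduction types, as in \cite{Da}. Suppose that $K$ is Galois and that $q$ is a totally split prime, of any size. Suppose that one of the three semistable reduction types (multiplicative, ordinary, supersingular) occurs for $E$ at exactly one place above $q$. An automorphism fixing $j(E')$ must fix that place, so it is trivial on $K$. Hence $E\in\mathcal E(K;F)$.

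\begin{ThII}
Let $S$ be a finite set of primes.
\begin{enumerate}
\item Suppose that $[K:K\cap\Q_S]\le k$, that $\varphi_{E,p}$ is reducible, and that
\[
p>C(S,k,\eps)\,d_K^{12/5+\eps}.
\]
Then $(E,W)$ is isogenous to a pair defined over a subfield of $K$ of degree at most $2k$.
\item Let $K_0$ be any number field. For curves without complex multiplication, Momose's theorem holds over every number field $K\subset K_0\Q_S$ with
\[
C_K=C(K_0,S,\eps)\,d_K^{12/5+\eps}.
\]
\end{enumerate}
\end{ThII}

After enlarging $K_0$, this covers the fields $K_0(\mu_{\ell^n})$. Taking $k=1$ and applying Mazur's theorem gives the following.

\begin{Cor}
Let $\ell$ be an odd prime and let $K$ be the layer of degree $\ell^n$ of the $\Z_\ell$-extension of $\Q$. Then $\varphi_{E,p}$ is irreducible for $p>C(\ell,\eps)\,\ell^{(12/5+\eps)n}$.
\end{Cor}

\begin{ThIII}\
\begin{enumerate}
\item Suppose that $[K:K\cap\Q(\mu_m)]\le k$, that $\varphi_{E,p}$ is reducible, and that $p>C(k,\eps)\,m^{7/2+\eps}$. Then $(E,W)$ is isogenous to a pair defined over a subfield $K'\subset K$ such that $K'\cap\Q(\mu_m)$ is $\Q$ or a compositum of quadratic fields.
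\item If $K$ is a real cyclic field of conductor $m$, then $\varphi_{E,p}$ is irreducible for $p>C(\eps)\,m^{7/2+\eps}$.
\end{enumerate}
\end{ThIII}

\begin{rmqintro}\
\begin{enumerate}
\item The announced bound $O(d_K^4)$ would contain Theorem~I. It would give neither Theorem~II, nor Theorem~III for fields such as $\Q(\mu_m)$, since our exponents are smaller.
\item One expects a bound independent of $d_K$ in Theorem~II. We do not prove this. Nor do we obtain a bound in terms of $d_K$ for all number fields: the method leaves open the points whose root numbers behave like those of Heegner points (see Proposition~\ref{prop:main}(2)).
\item Theorems I and III use the recent theorem that Dirichlet $L$-functions have no zero with real part greater than $7/8$ (\cite{OAI}; see also \cite{Liu}). Theorem~II and its corollary do not.
\end{enumerate}
\end{rmqintro}

From now on $\varphi_{E,p}$ is reducible and $p$ is large. All implied constants are effective, and $p^{o(1)}$ denotes a quantity that is $O_\epsilon(p^\epsilon)$ for every $\epsilon>0$. We write $\sigma_0(n)$ and $\sigma_1(n)$ for the number and the sum of the divisors of $n$.

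The proofs use heights on the modular curve $X_0(p)$. As in Merel's work \cite{Me}, the arithmetic input is that a non-zero $L$-value forces rank zero. Parent \cite{Pa} combined this input with Mumford's gap principle \cite{Mu} to study heights of quadratic points. The use of an isogeny estimate as a lower bound for the height comes from Bilu and Parent \cite{BP}. Averaging root numbers over the characters of a cyclotomic tower goes back to Rohrlich \cite{Ro}.

In Section~\ref{sec:local} we estimate the local terms of the height pairing and prove a gap principle that is uniform in $p$. In Section~\ref{sec:hecke} we use modularity to turn this one-sided inequality into two-sided estimates. In Section~\ref{sec:L} we compare these estimates with a relation that follows from Kato's theorem. Section~\ref{sec:end} proves the three theorems.

\section{Local study of the height pairing}\label{sec:local}

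\begin{notations}
Let $X=X_0(p)$, of genus $g\sim p/12$, with Jacobian $J$ and Atkin--Lehner involution $w$. Let $V=J(\aQ)\otimes\C$, with its Hermitian N\'eron--Tate pairing $\pair\cdot\cdot$ and norm $|\cdot|$. A divisor $D$ is identified with the class of $D-(\deg D)\infty$ in $V$. Cuspidal divisors vanish in $V$, by the Manin--Drinfeld theorem. For $y\in X(\aQ)$, let $h(y)$ be the absolute logarithmic height of $j(y)\in\mathbb P^1(\aQ)$.

We use Zhang's admissible pairing $(D\cdot D')$, normalised to be independent of the ground field (\cite{Zh}; \cite[Appendix A]{Yu}). Each place $v$ of $\Q$ carries a probability measure $\mu_v$ and a Green function $g_v$ of $\mu_v$-mean zero. For $y\ne z$, the number $(y\cdot z)$ is the sum over $v$ of the mean of $g_v$ on the conjugates of $(y,z)$. At primes of good reduction, $\mu_v$ is a Dirac mass and $g_v\ge0$. On divisors of degree zero, $(D\cdot D')=-\pair D{D'}$.
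\end{notations}

\subsection{The archimedean place}

Write $\tau=s+it$ on the standard fundamental domain of $\mathrm{SL}_2(\Z)$. Consider on $X(1)(\C)$ the measure $\nu_1=\min(1,p^2t^{-2})\,t^{-2}ds\,dt$. Its pull-back $\nu$ to $X(\C)$ has mass $\asymp p$. Related bounds for Green functions by means of the spectral gap are proved in \cite{Br}.

\begin{lemma}\label{lem:arch}\
\begin{enumerate}
\item We have $g\mu_\infty\le C\nu$, with $C$ absolute.
\item If $dd^cu\ge-\nu$, then $\sup u\le\bar u+O(\log p)$, where $\bar u$ is the $\nu$-mean of $u$.
\item We have $g_\infty\ge-O(p^{-1}\log p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in S_2(\Gamma_0(p))$ and $\gamma\in\mathrm{SL}_2(\Z)$. Write $f|\gamma=\sum a_ne^{2\pi in\tau/l}$, where $l\in\{1,p\}$ is the width of the cusp. The strip $0\le s<l$, $t>1/2$ covers $X(\C)$ a bounded number of times. Hence $\sum|a_n|^2l^2n^{-1}e^{-2\pi n/l}\ll\|f\|^2$, where $\|f\|^2=\int|f|^2ds\,dt$. For $t\ge\sqrt3/2$, the Cauchy--Schwarz inequality gives
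\[
t^2\,|(f|\gamma)(\tau)|^2\ll\|f\|^2\,\frac{t^2}{l^2\sinh^2\bigl(2\pi(t-\frac12)/l\bigr)}\ll\|f\|^2\min(1,p^2t^{-2}).
\]
This proves (1), because the density of $g\mu_\infty$ with respect to $ds\,dt$ is the supremum of $|f|^2$ over $\|f\|=1$.

(2) Put $\Delta=-dd^c/\nu$ and $R=(1+\Delta)^{-1}$, acting on $L^2(\nu)$. The measure $\nu$ is at most the hyperbolic measure. So Selberg's bound $\lambda_1\ge3/16$ gives a Poincar\'e inequality for $\nu$ with an absolute constant. Thus, on functions of mean zero, the norm of $R$ is at most an absolute $\varrho<1$.

By the maximum principle, the kernel $r(z,\cdot)$ of $R$ is non-negative. Its sum over the fibres of $j$ is the corresponding kernel $r_1(j(z),\cdot)$ for $\nu_1$. Hence $\|r(z,\cdot)\|_2\le\|r_1(j(z),\cdot)\|_2$. Up to $O(1)$, the last norm is at most that of the Green function of $(\mathbb P^1,\nu_1)$. This is $O(p)$, because the logarithm of the chordal distance to any point has norm $O(p)$ in $L^2(\nu_1)$.

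The measure $dd^cu$ has total variation $O(p)$, and $u-\bar u=\sum_{k\ge1}R^k\Delta u$. Hence $\|u-\bar u\|_2\ll p^2$. Since $\Delta u\le1$, we have $u\le Ru+1$. By iteration,
\[
u\le R^ku+k\le\bar u+O(p^3\varrho^{k-1})+k.
\]
Take for $k$ a large multiple of $\log p$.

(3) Let $u=-cp\,g_\infty(\cdot,z)$. By (1), we may fix $c>0$ so that $dd^cu\ge-\nu$. Solve $dd^c\phi=\nu-\nu(X)\mu_\infty$. By (2), applied to multiples of $\pm\phi$, the oscillation of $\phi$ is $O(\log p)$. So $\int u\,\nu=\int\phi\,dd^cu\ll p\log p$. Now (2) gives $\sup u\ll\log p$.
\end{proof}

\subsection{The place $p$}

In the Deligne--Rapoport model, the reduction graph at $p$ has two vertices, which correspond to rational curves. They are joined by $g+1$ edges of length $1$, $2$ or $3$. The measure $\mu_p$ has no atom, and its density on the edges is at most $1/g$ \cite[Lemma 3.7]{Zh}. Functions on the graph contribute to heights with the factor $\log p$.

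\begin{lemma}\label{lem:graph}\
\begin{enumerate}
\item Consider a signed measure of mass zero on the graph, with density $O(A)$ on the edges and masses $O(Ap)$ at the two vertices. Its potential has oscillation $O(A)$.
\item We have $g_p\ge-O(p^{-1}\log p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Solve the equation on each edge with zero boundary values. The solution is $O(A)$. What remains is a measure with opposite masses $O(Ap)$ at the two vertices, and the resistance between them is $O(1/p)$.

(2) It suffices to bound from below the Green function of the graph with pole $z$. Subtract from it the Dirichlet Green function of the edge containing $z$, which is non-negative and has $\mu_p$-mean $O(1/p)$. By (1) with $A=1/p$, the difference has oscillation $O(1/p)$. Its mean is $O(1/p)$, so it is $O(1/p)$ everywhere.
\end{proof}

\subsection{Global consequences}

Put $u(y)=(\infty\cdot y)-(\infty\cdot\infty)$. Let $\overline M$ be an adelic line bundle on $X$ over $\Q$. Suppose that its curvature is $O(A\nu)$ at infinity, satisfies the size bounds of Lemma~\ref{lem:graph}(1) at $p$, and is a multiple of $\mu_v$ elsewhere. By Lemmas~\ref{lem:arch} and~\ref{lem:graph}, it becomes admissible after its metrics at $\infty$ and $p$ are changed by functions that are $O(A\log p)$. Pairing the resulting bundle with $y-\infty$ gives
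\begin{equation}\label{eq:compare}
h_{\overline M}(y)-h_{\overline M}(\infty)=(\deg M)\,u(y)-\pair My+O(A\log p).
\end{equation}

\begin{proposition}\label{prop:gap}
For $y,z\in X(\aQ)$, we have:
\begin{enumerate}
\item $(p+1)u(y)=h(y)+O(\log p)$;
\item $\pair yz\le O\bigl((h(y)+h(z)+\log p)/p\bigr)$ if $y\ne z$;
\item $|y|^2+\log p\asymp h(y)+\log p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\overline M=j^*\mathcal O(1)$, with its standard model and the Fubini--Study metric. At $p$, its curvature consists of masses $1$ and $p$ at the two vertices. Its class is cuspidal. So (1) is \eqref{eq:compare} with $A=1$.

(2) Let $M_a$ be the admissible modification of this bundle. Then $(M_a\cdot M_a)\ll p\log p$ and $(M_a\cdot\infty)\ll\log p$. The class $M_a-(p+1)\infty$ has degree zero and vanishes in $V$, so its self-intersection is zero. Hence $(\infty\cdot\infty)\ll p^{-1}\log p$. Now
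\[
\pair yz=-(y\cdot z)+u(y)+u(z)+(\infty\cdot\infty),
\]
and $(y\cdot z)\ge-O(p^{-1}\log p)$ by Lemmas~\ref{lem:arch} and~\ref{lem:graph}.

(3) By the Hurwitz formula, the canonical class equals $-\sum c_ee$ in $V$. Here $e$ runs over the elliptic points, of which there are at most four, and $c_e\in\{1/2,2/3\}$. The adjunction formula gives
\[
|y|^2=2g\,u(y)+\sum_ec_e\pair ey.
\]
For $y=e$, parts (1) and (2) give $(1-c_e)|e|^2\ll\log p$. Hence, for every $y$,
\[
|y|^2=\frac{2g}{p+1}h(y)+O\bigl(|y|\sqrt{\log p}+\log p\bigr).\qedhere
\]
\end{proof}

The element $Z$ below is a Chow--Heegner point in the sense of \cite{DRS}.

\begin{proposition}\label{prop:fixed}
There is an absolute constant $c_0\ge 2$ with the following property. Let $n<p/4$ be squarefree and let $i\in\{0,1\}$, with $(n,i)\ne(1,0)$. Then there is a Galois-invariant $Z\in V$ such that $|Z|\le n^{c_0}p^{1/4+o(1)}$ and, for all $y\in X(\aQ)$,
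\[
\pair{T_nw^iy}{y}=\pair Zy+O\bigl(n^{c_0}(p^{-1/2+o(1)}h(y)+\log p)\bigr).
\]
\end{proposition}

\begin{proof}
For a symmetric endomorphism $t$ of $J$, the function $y\mapsto\pair{ty}y$ is the height of a bundle $\overline M_t$, pulled back from a symmetric bundle on $J$ with its canonical metrics. The curvature of $\overline M_1$ is $2g\mu_v$. Take $t=T_nw^i$. The endomorphisms $2\sigma_1(n)\pm t$ are positive, so they define ample bundles, whose canonical metrics are semipositive. Thus the curvature of $\overline M_t$ is at most $4g\sigma_1(n)\mu_v$ in absolute value, and \eqref{eq:compare} applies with $A=\sigma_1(n)$.

Let $Z$ be the divisor of fixed points of the correspondence $t$. It is defined over $\Q$. The class of $M_t$ is $-Z$ plus a cuspidal divisor of degree $2\sigma_1(n)$. By Proposition~\ref{prop:gap}(1), it remains to bound $\deg Z$ and $|Z|$.

The multiplicities of $Z$ are $O(\sigma_1(n))$. Indeed, in the upper half-plane the branches of $t$ through a fixed point are non-trivial rotations, and at a cusp they have the form $q^a=\zeta q'^b$ with $ab=n$ and $a\ne b$. A non-cuspidal point $(E',W')$ of $Z$ has an endomorphism $\alpha$ of degree $np^i$.
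\begin{itemize}
\item If $i=0$, then $\alpha$ preserves $W'$. Its discriminant is non-zero and less than $p$ in absolute value, so it preserves at most two lines of $E'[p]$. There are $n^{O(1)}$ such points, and their heights are $n^{O(1)}$.
\item If $i=1$, then $W'$ is both the kernel and the image of $\alpha$ on $E'[p]$. The trace of $\alpha$ is divisible by $p$ and less than $p$ in absolute value, so $\alpha^2=-np$. Thus $E'$ has discriminant $D=-np$ or $D=-4np$, and $E'$ determines $W'$. A reduced form $(a,b,c)$ of discriminant $D$ gives $\log^+|j|\ll\sqrt{|D|}/a$. So the number of these points and the sum of their heights are both at most $n^{O(1)}p^{1/2+o(1)}$.
\end{itemize}
Hence $\deg Z\le n^{O(1)}p^{1/2+o(1)}$. Expanding $|Z|^2$ and using parts (2) and (3) of Proposition~\ref{prop:gap} gives the same bound for $|Z|^2$.
\end{proof}

\section{Galois conjugates and Hecke translates}\label{sec:hecke}

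\subsection{Choice of a point in the isogeny class}

\begin{definition}[Near and far points]
Let $x\in X(\aQ)$ be non-cuspidal and without complex multiplication. If $y$ or $wy$ is isogenous to $x$, let $\dist(y)$ be the degree of the corresponding cyclic isogeny, which is prime to $p$. Otherwise put $\dist(y)=\infty$. We call $y$ \emph{near} if $\dist(y)\le\sqrt p$, and \emph{far} otherwise.
\end{definition}

The following construction is due to Elkies \cite{El}.

\begin{lemma}\label{lem:centre}
The pair $(E,W)$ is isogenous to a point $x\in X(K)$ with the following properties. If $y$ is a conjugate of $x$ over $\Q$, then $\dist(y)$ is infinite or squarefree. The number of near conjugates of $x$ is $p^{o(1)}$.
\end{lemma}

\begin{proof}
The isogeny class $\cC$ of $x_0=(E,W)$ is the restricted product, over the primes $q\ne p$, of the vertex sets of the $q$-isogeny trees. It is disjoint from $w\cC$. The stabiliser $G'$ of $\cC\cup w\cC$ in $G_\Q$ acts on $(\cC\cup w\cC)/w=\cC$, and hence on each tree. In each tree, the centre of the finite orbit of $x_0$ is a vertex or an edge, and it is stable under $G'$. Choose the vertex of this centre closest to $x_0$. These choices define a point $x\in\cC$ fixed by $G_K$.

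For $\sigma\in G'$, the integer $\dist(\sigma x)$ is the product of the primes whose central edge is reversed by $\sigma$. Modulo squares, these integers form a group of rank $r\le\log_2[\Q(x):\Q]$. Each of them comes from at most two conjugates. By Gaussian elimination, there are $r$ primes such that each of these integers is determined by which of the $r$ primes divide it. So for $0<\epsilon<1$, the number of near conjugates is at most
\[
p^{\epsilon/2}\sum_y\dist(y)^{-\epsilon}\le2p^{\epsilon/2}\prod_{i\le r}(1+i^{-\epsilon}).
\]
This is $O_\epsilon(p^\epsilon)$, because $d_K<p$ in all our statements.
\end{proof}

\begin{notations}\label{not:x}
We fix such a point $x$. Let $\cX$ be its orbit under $G_\Q$, and put $d=\#\cX$ and $H=|x|^2$. We assume that $d\le p^{9/20}$, as will be the case in every application.
\end{notations}

The point $x$ comes from a pair defined over $\Q(x)$. Let $h_F$ be the stable Faltings height of the underlying curve. The isogeny estimate of Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR} gives
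\[
p\le10^7d^2\bigl(\max(h_F,985)+4\log d\bigr)^2.
\]
Moreover $h=12h_F+O(\log(2+h))$, and an isogeny of degree $n$ changes $h_F$ by at most $\frac12\log n$. With Proposition~\ref{prop:gap}(3), we obtain
\begin{equation}\label{eq:H}
H\asymp h(x)\gg\sqrt p/d\ge p^{1/20}.
\end{equation}
We also obtain $h(y')\ll H$ for every point $y'$ of $T_ny$, when $y\in\cX\cup w\cX$ and $n<p$. By Proposition~\ref{prop:gap}(2), there is an absolute $c_1>0$ such that all these points satisfy
\begin{equation}\label{eq:kappa}
\pair{y'}x/H=\mathbf 1_{y'=x}+c_1/p-\kappa(y'),\qquad\text{with }\kappa(y')\ge0.
\end{equation}

\subsection{Sums over Hecke translates}

\begin{notations}
For $y\in\cX\cup w\cX$, put
\[
a_y(n)=\pair{T_ny}x/H,\qquad F_y(\tau)=\sum_{n\ge1}a_y(n)e^{2\pi in\tau},\qquad\beta_y=p^{-1/4}+\dist(y)^{-1/2}.
\]
Let $n<p$. The multiplicity $\theta_y(n)$ of $x$ in $T_ny$ is $0$ or $1$, and it vanishes unless $n/\dist(y)$ is the square of a positive integer. Let $I_y(n)$ be the sum of $\kappa$ over $T_ny$. By \eqref{eq:kappa}, we have $a_y=\theta_y+c_1\sigma_1/p-I_y$. We set
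\[
b_y=\theta_y+c_1\sigma_1/p+I_y,\qquad\text{so that}\qquad|a_y|\le b_y=-a_y+2\theta_y+2c_1\sigma_1/p.
\]
For $n\ge p$, we set $b_y(n)=|a_y(n)|\le\sigma_1(n)$.
\end{notations}

The series $F_y$ belongs to $S_2(\Gamma_0(p))$, because its coefficients are the values of a linear form on the Hecke algebra. Moreover $F_y|w=F_{wy}$. Suppose that $pbb'\equiv-1\pmod c$. The Atkin--Lehner matrix with rows $(pb',-(pbb'+1)/c)$ and $(pc,-pb)$ gives
\begin{equation}\label{eq:voronoi}
F_y\Bigl(\frac bc+\frac iN\Bigr)=-\frac{N^2}{c^2p}\,F_{wy}\Bigl(\frac{b'}c+\frac{iN}{c^2p}\Bigr).
\end{equation}

\begin{proposition}\label{prop:sums}
Fix $\delta>0$. Let $y\in\cX\cup w\cX$ and $1\le N\le p^{1-\delta}$.
\begin{enumerate}
\item We have
\[
S_y(N):=\sum_nb_y(n)e^{-2\pi n/N}\ll\beta_y\sqrt N\Bigl(1+\frac N{\sqrt p}\Bigr)+\frac{N^2}p.
\]
In particular, $S_y(N)\ll p^{-1/4}\sqrt N+N^2/p$ when $y$ is far.
\item Suppose that $y$ is far, that $N=R\sqrt p$, that $1\le c\le R$, and that $a$ is prime to $c$. Then
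\[
\sum_{n\equiv a\ (c)}b_y(n)e^{-2\pi n/N}\le p^{o(1)}\bigl(R^2/c+c^{3/2}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The terms with $n\ge p$ are smaller than any power of $p$, and we omit them.

(1) The definition of $b_y$ gives
\begin{equation}\label{eq:SF}
S_y(N)=-F_y(i/N)+O\bigl(\sqrt{N/\dist(y)}+N^2/p\bigr).
\end{equation}
By \eqref{eq:voronoi}, the form $F_y+F_{wy}$ vanishes at $i/\sqrt p$. Since $S_{wy}\ge0$, it follows that $S_y(\sqrt p)\ll\beta_yp^{1/4}$.

Suppose that $N\le\sqrt p$. We have $I_y(n)=\sum_{k^2\mid n}I^*_y(n/k^2)$, where $I_y^*\ge0$ is the sum of $\kappa$ over the cyclic isogenies. Put $\vartheta(t)=\sum_{k\ge1}e^{-2\pi k^2t}$. The function $\sqrt t\,\vartheta(t)$ has a positive limit at $0$ and decreases for large $t$. Hence $\vartheta(t)\ll\sqrt{t'/t}\,\vartheta(t')$ whenever $t\ge t'$. Therefore
\[
\sum_nI_y(n)e^{-2\pi n/N}=\sum_rI^*_y(r)\,\vartheta(r/N)\ll\Bigl(\frac N{\sqrt p}\Bigr)^{1/2}S_y(\sqrt p)\ll\beta_y\sqrt N.
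\]
The other two parts of $b_y$ obey the same bound, so $S_y(N)\ll\beta_y\sqrt N$.

Suppose that $N\ge\sqrt p$. By \eqref{eq:voronoi} and the previous case,
\[
|F_y(i/N)|\le N^2p^{-1}S_{wy}(p/N)\ll\beta_yN^{3/2}p^{-1/2}.
\]
We conclude by \eqref{eq:SF}.

(2) The terms $2\theta_y+2c_1\sigma_1/p$ contribute at most $p^{o(1)}(\sqrt R+R^2/c)$, and $\sqrt R\le R^2/c$. For the term $-a_y$, detect the congruence by additive characters. Group them by their exact denominator $c'\mid c$, and apply \eqref{eq:voronoi}. The sum over the numerators is a Kloosterman sum with one argument prime to $c'$. By Weil's bound, it is at most $\sigma_0(c')\sqrt{c'}$. Part (1) gives $S_{wy}(M)\ll1+M^2/p$. So the term $-a_y$ contributes at most
\[
\frac{p^{o(1)}}c\sum_{c'\mid c}\sqrt{c'}\,\frac{R^2}{c'^2}\Bigl(1+\frac{c'^4}{R^2}\Bigr)\le p^{o(1)}\Bigl(\frac{R^2}c+c^{3/2}\Bigr).\qedhere
\]
\end{proof}

\subsection{The near conjugates}

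The next statement ensures that the near conjugates of $x$ cannot cancel $x$ itself.

\begin{proposition}\label{prop:near}
Let $0<\epsilon<1/10$. For large $p$, the sum of $\kappa(y)$ over the near points $y\in\cX\setminus\{x\}$ is at most $1-p^{-\epsilon}$.
\end{proposition}

\begin{proof}
Suppose the contrary, and put $D=\sum_{y\in\cX}y$. By \eqref{eq:kappa}, we have $|D|^2=d\pair Dx\ll dHp^{-\epsilon}$.

Let $y\ne x$ be a near conjugate, and put $n=\dist(y)$. Then $y$ is a point of $T_nw^ix$ for some $i$, with $(n,i)\ne(1,0)$. The element $Z$ of Proposition~\ref{prop:fixed} is Galois-invariant. Using $dH\gg\sqrt p$, we get
\[
|\pair Zx|=\frac{|\pair ZD|}d\le n^{c_0}p^{1/4-\epsilon/2+o(1)}\sqrt{H/d}\le n^{c_0}p^{-\epsilon/2+o(1)}H.
\]
Sum \eqref{eq:kappa} over the points of $T_nw^ix$, none of which is $x$. With Proposition~\ref{prop:fixed} and \eqref{eq:H}, this gives $\kappa(y)\ll n^{c_0}p^{-\epsilon/3}$.

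On the other hand, $\kappa(y)\ll S_y(1)\ll n^{-1/2}$. The two bounds together give $\kappa(y)\ll p^{-\epsilon/(6c_0+3)}$. There are only $p^{o(1)}$ near conjugates, so the sum tends to $0$. This is a contradiction.
\end{proof}

\section{Compatibility with twisted $L$-values}\label{sec:L}

\subsection{A relation between the conjugates}

Let $\chi$ be a primitive Dirichlet character of conductor $m<p$. We view it as a character of $G_\Q$ and assume that it is trivial on the stabiliser of $x$. Then $\chi(\sigma x):=\chi(\sigma)$ defines a function on $\cX$. With $\tau(\chi)$ the Gauss sum, put
\[
\eps_\chi=\chi(p)\frac{\tau(\chi)^2}m,\qquad L_\chi(N)=\sum_{n\ge1}\frac{\chi(n)}ne^{-2\pi n/N}\,T_n.
\]

\begin{proposition}\label{prop:kato}
If $N_1N_2=m^2p$, then $L_\chi(N_1)-\eps_\chi wL_{\bar\chi}(N_2)$ annihilates $\sum_{y\in\cX}\chi(y)\,y$ in $V$.
\end{proposition}

\begin{proof}
Let $f$ be a newform of level $p$, with $f|w=w_ff$. The twist $f\otimes\chi$ has conductor $m^2p$ and root number $-w_f\eps_\chi$. By the functional equation, our operator acts on the $f$-eigenspace of $V$ as the scalar $L(f\otimes\chi,1)$.

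We use Kato's theorem \cite[Theorem 14.2 and Corollary 14.3]{Ka}: the abelian variety attached to a newform of weight $2$ with non-zero central value has finitely many rational points. If $L(f\otimes\chi,1)\ne0$, it applies to $f\otimes\chi$. It shows that the $\chi^{\pm1}$-parts of the $f$-eigenspace of $V$ are zero.
\end{proof}

\subsection{Averaging the relation}

\begin{notations}\label{not:S}
Fix a small $\delta>0$. Let $\cS$ be a non-empty set of characters as above, all of the same conductor $m$. Write $\mathbf E_\chi$ for the mean over $\cS$. For $u\in(\Z/m)^\times$, put $\rho(u)=\mathbf E_\chi\chi(u)$, and extend $\rho$ by zero. Let $\alpha$ be the mean of $|\rho|$ on $(\Z/m)^\times$. We choose the following parameters.
\begin{itemize}
\item Lengths $N_1,N_2\in[p^{1/4},p^{1-\delta}]$ with $N_1N_2=m^2p$.
\item A number $\eta$ such that $|\mathbf E_\chi\eps_\chi\chi(u)|\le\eta$ for all $u$.
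\item A number $B$ such that
\[
\frac1N\sum_{n\le N}|\rho(un)|\,b_y(n)\le B\Bigl(1+\frac N{N_1}\Bigr)
\]
for all far $y\in\cX$, all units $u$, and all $N\in[\sqrt p,p^{1-\delta/2}]$.
\end{itemize}
\end{notations}

By Proposition~\ref{prop:sums}(1), one may always take $B\asymp N_1/p$. Next, $\tau(\chi)^2=\sum_v\chi(v)\mathrm{Kl}(1,v;m)$. So by Weil's bound for Kloosterman sums, one may take $\eta=1$ or any
\begin{equation}\label{eq:eta}
\eta\ge\sigma_0(m)\sqrt m\,\alpha.
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that $p$ is large in terms of $\delta$, and that
\begin{equation}\label{eq:star}
d\Bigl(\frac{\sqrt\alpha+\eta}{p^{1/4}}+\frac{\eta N_2}p+B\Bigr)\le p^{-\delta}.
\end{equation}
\begin{enumerate}
\item The set $\cS$ contains a real character.
\item If $\cS=\{\chi\}$, then $\sum_{y\in\cX}\chi(y)\pair{y-\chi(-p)\,wy}x=o(H)$.
\end{enumerate}
The zero-free half-plane of \cite{OAI} is not needed if $\eta\le p^{-\delta}$, nor if $p$ is large in terms of $m$.
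\end{proposition}

\begin{proof}
Let $z=p^{\delta/C}$, where $C$ is a large absolute constant, and put $Q=z^{100}$.

\emph{A test operator.} Choose weights $c_q\ge0$ on the primes $q\in[Q,2Q]$ not dividing $m$, with $\sum c_q=1$ and $c_q\le p^{o(1)}/Q$. Put $s_\chi=\sum_qc_q\bar\chi(q)^2$, so that $s_\chi=1$ when $\chi$ is real. We can arrange that
\begin{equation}\label{eq:s}
s_\chi\ll Q^{-1/20}\quad\text{for every non-real }\chi\in\cS.
\end{equation}
Indeed, the zero-free half-plane gives $\sum_{q\le t}\chi(q)^2\ll t^{7/8}\log^2(mt)$, so equal weights will do. If $p$ is large in terms of $m$, we can instead give the same total weight to each invertible class modulo $m$, and then $s_\chi=0$. If $\eta\le p^{-\delta}$, we take equal weights and do not use \eqref{eq:s}.

With $\mu$ the M\"obius function, define
\[
M_\chi=\sum_{f\le z}\frac{\mu(f)}f\sum_{e\mid f}\mu(e)\chi(ef)\,T_{f/e},\qquad U_\chi=M_\chi\sum_qc_q\bar\chi(q)\,T_q.
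\]
The Hecke relation $T_{fn}=\sum_{e\mid(f,n)}\mu(e)\,e\,T_{f/e}T_{n/e}$ gives the formal identity
\begin{equation}\label{eq:mobius}
M_\chi\sum_n\frac{\chi(n)}nT_n=\sum_n\Bigl(\sum_{f\mid n,\ f\le z}\mu(f)\Bigr)\frac{\chi(n)}nT_n.
\end{equation}
By Proposition~\ref{prop:kato},
\begin{equation}\label{eq:rel}
\frac1H\sum_{y\in\cX}\mathbf E_\chi\,\chi(y)\,\bigl\langle U_\chi\bigl(L_\chi(N_1)-\eps_\chi wL_{\bar\chi}(N_2)\bigr)y,\,x\bigr\rangle=0.
\end{equation}
We expand products by the rule $T_kT_n=\sum_{e\mid(k,n)}e\,T_{kn/e^2}$. The operators $T_r$ with $r>p^{1-\delta/2}$ then have negligibly small coefficients, and we discard them.

\emph{The far points.} Write $\chi(y)=\chi(u_y)$, where the unit $u_y$ is independent of $\chi\in\cS$. The operator $U_\chi$ is a sum of $Q^{O(1)}$ terms of the form $O(z)\chi(u)T_k$, with $k\le Q^2$ and with coefficients independent of $\chi$. Hence the far points contribute to \eqref{eq:rel} at most $Q^{O(1)}$ times
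\[
\max_u\sum_{y\text{ far}}\sum_r|\rho(uu_yr)|\frac{b_y(r)}re^{-r/(Q^2N_1)}+\eta\sum_{y\text{ far}}\sum_r\frac{b_{wy}(r)}re^{-r/(Q^2N_2)}.
\]
By Proposition~\ref{prop:sums}(1), the second term is $O\bigl(d\eta(p^{-1/4}+Q^2N_2/p)\bigr)$. In the first term, the range $r>\sqrt p$ contributes $Q^{O(1)}dB$.

For $N\le\sqrt p$, we have $\sum_y\max_{r\le N}|\rho(uu_yr)|\le d\min(1,N\alpha)$. So by Proposition~\ref{prop:sums}(1), the range $N/2<r\le N$ contributes
\[
\ll d\min(1,N\alpha)\,N^{-1/2}p^{-1/4}\le d\sqrt\alpha\,p^{-1/4}.
\]
By \eqref{eq:star}, the far points contribute $Q^{O(1)}p^{-\delta}$ in all. This is $O(1/z)$ when $C$ is large enough.

\emph{The near points.} Call a sum $\sum t_rT_r$ \emph{small} if $\sum|t_r|b_y(r)\le p^{o(1)}z^{-1/2}$ for all $y\in\cX\cup w\cX$. We write $\equiv$ for equality up to a small sum. If $|t_r|\le A/r$ and $t_r$ is supported on $[R,p^{1-\delta/2}]$, then Proposition~\ref{prop:sums}(1) gives
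\begin{equation}\label{eq:tail}
\sum_r|t_r|\,b_y(r)\ll A\bigl(R^{-1/2}+p^{-\delta/4}\bigr).
\end{equation}
Multiplication by $M_\chi$ replaces $A$ by at most $p^{o(1)}z^2A$, and $R$ by $R/z$.

For $\psi=\chi$ or $\bar\chi$, put $P_\psi=\sum_{n\le Q}\psi(n)T_n/n$. For $N\in\{N_1,N_2\}$, we have
\[
T_qL_\psi(N)=\psi(q)L_\psi(N/q)+\sum_n\frac{\psi(n)}ne^{-2\pi n/N}\,T_{qn}.
\]
After averaging with the weights $c_q\bar\chi(q)$, the last sum is supported on $r\ge Q$ and has coefficients at most $p^{o(1)}/r$. So its product with $M_\chi$ is small. The sum $M_\chi(L_\psi(N/q)-P_\psi)$ is also small: use \eqref{eq:tail} for $n>Q$, and the bound $1-e^{-2\pi nq/N}\ll Q^2p^{-1/4}$ for $n\le Q$. Consequently
\[
U_\chi L_\chi(N_1)\equiv M_\chi P_\chi,\qquad U_\chi L_{\bar\chi}(N_2)\equiv s_\chi M_\chi P_{\bar\chi}.
\]
By \eqref{eq:mobius} and \eqref{eq:tail}, we have $M_\chi P_\chi\equiv1$. So the second operator is $\equiv1$ when $\chi$ is real. By \eqref{eq:s}, it is $\equiv0$ when $\chi$ is not real.

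If $\eta\le p^{-\delta}$, we argue differently for the terms of \eqref{eq:rel} that contain $\eps_\chi$. We average over $\chi$ first, as we did for the far points. Their contribution at the near points is then at most $Q^{O(1)}\eta\le1/z$, without using \eqref{eq:s}.

\emph{Conclusion.} Suppose that $\cS$ contains no real character. There are $p^{o(1)}$ near points, so \eqref{eq:rel} becomes
\[
\Bigl|\sum_{y\text{ near}}\rho(u_y)\pair yx/H\Bigr|\le p^{o(1)}z^{-1/2}.
\]
The term $y=x$ equals $1$. Each other term has modulus at most $\kappa(y)+c_1/p$. By Proposition~\ref{prop:near}, applied with $p^\epsilon=z^{1/4}$, the left side is at least $z^{-1/4}/2$. This contradiction proves (1).

If $\cS=\{\chi\}$, then $\chi$ is real by (1), and $\eps_\chi=\chi(-p)$. The computation above gives (2) with the sum restricted to the near points. The far points add $O(dHp^{-1/4})$, which is $o(H)$ by \eqref{eq:star}.
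\end{proof}

For a single character, we may take $\alpha=\eta=1$ and $N_1=N_2=m\sqrt p$. The hypotheses of Proposition~\ref{prop:main} then hold, for large $p$, as soon as
\begin{equation}\label{eq:single}
d\le p^{1/4-2\delta}\quad\text{and}\quad dm\le p^{1/2-2\delta}.
\end{equation}

\section{Irreducibility criteria and form of the isogeny character}\label{sec:end}

In this section, $x$ is the point given by Lemma~\ref{lem:centre}. Thus $\Q(x)\subset K$ and $d\le d_K$. The number $\delta$ is small in terms of $\eps$.

\subsection{One cyclic subfield}

\begin{proof}[Proof of Theorem I]
Suppose that $\varphi_{E,p}$ is reducible. By the definition of $\mathcal E(K;F)$, the field $\Q(x)$ contains $F$. A faithful character of $\Gal(F/\Q)$ has conductor $m$ and is not real. The hypothesis on $p$ gives \eqref{eq:single}. This contradicts Proposition~\ref{prop:main}(1).
\end{proof}

\subsection{Cyclotomic towers}

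\begin{proof}[Proof of Theorem II]
Here the constants may depend on $S$ and $k$. The field $F_0=\Q(x)\cap\Q_S$ is cyclic. Its degree $e_0$ has all its prime factors in $S$, and $d/k\le e_0\le d$. For (1), it suffices to show that $e_0\le2$. Suppose that $e_0\ge3$.

Assume first that $d\le p^{1/5}$. The field $F_0$ has a character whose order is $4$ or an odd prime of $S$. This character is not real and its conductor is bounded, so \eqref{eq:single} holds. This contradicts Proposition~\ref{prop:main}(1).

Assume now that $d>p^{1/5}$. Choose a subfield $F\subset F_0$ of degree $e\asymp\min(d,p^{1/3})$. Its conductor satisfies $m\asymp e$. Let $\cS$ be the set of faithful characters of $\Gal(F/\Q)$. None of them is real. Their mean vanishes outside the elements of squarefree order. Hence $\rho$ is supported on $O(1)$ classes modulo $m$, and $\alpha\ll1/m$. By \eqref{eq:eta}, we may take
\[
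\eta=p^{o(1)}m^{-1/2}\le p^{-\delta},\qquad N_1=m^{5/4}\sqrt p,\qquad N_2=m^{3/4}\sqrt p.
\]
Both lengths are $O(p^{11/12})$.

To estimate $B$, let $N=R\sqrt p$ with $R\ge1$. Consecutive divisors of $m$ have bounded ratio. So there is a divisor $c$ of $m$ with $c\le R^{4/5}$ and $c\asymp\min(m,R^{4/5})$. The function $n\mapsto\rho(un)$ is supported on $O(1)$ invertible classes modulo $c$. For far $y$, Proposition~\ref{prop:sums}(2) gives
\[
\frac1N\sum_{n\le N}|\rho(un)|\,b_y(n)\le p^{-1/2+o(1)}\Bigl(R^{1/5}+\frac Rm\Bigr)\le p^{-1/2+o(1)}m^{1/4}\Bigl(1+\frac N{N_1}\Bigr).
\]
Thus $B=m^{1/4}p^{-1/2+o(1)}$ is admissible. The left side of \eqref{eq:star} is then at most
\[
p^{o(1)}\Bigl(\frac d{m^{1/2}p^{1/4}}+\frac{d\,m^{1/4}}{p^{1/2}}\Bigr)\le p^{o(1)}\max\bigl(p^{-1/12},\,d\,p^{-5/12}\bigr).
\]
Since $p>d^{12/5+\eps}$, this is at most $p^{-\delta}$. Again this contradicts Proposition~\ref{prop:main}(1). Neither case uses the zero-free half-plane.

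For (2), apply (1) with $k=[K_0:\Q]$. The Galois closure of $K_0\Q_S$ over $\Q$ has a topologically finitely generated Galois group. So it has only finitely many subfields $K'$ of degree at most $2k$. We may assume that $p$ exceeds Momose's bound $C_{K'}$ for each of them.

The pair $(E,W)$ is isogenous to a pair $(E',W')$ defined over such a field $K'\subset K$. Its isogeny character $\lambda'$ is of supersingular or of ordinary type. The group $G_K$ acts on $\operatorname{Hom}(E,E')\simeq\Z$ by signs, so $\lambda^2=\lambda'^2$ on $G_K$. Hence $\lambda$ is of the same type as $\lambda'$.
\end{proof}

\subsection{Arbitrary conductor}

\begin{proof}[Proof of Theorem III(1)]
Let $F=\Q(x)\cap\Q(\mu_m)$, of degree $e$. Then $d\le ke$. Suppose that $F$ has a non-real character. Then at least $e/2$ of its characters are non-real. So for some $m'\mid m$, the set $\cS$ of non-real characters of $F$ of conductor $m'$ has at least $e/(2\sigma_0(m))$ elements.

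By M\"obius inversion on the conductor, the indicator function of $\cS$ is a signed sum of the indicator functions of at most $2\sigma_0(m)$ groups of characters. The sum of the characters in a group is non-negative and has mean $1$. Hence $\alpha\le4\sigma_0(m)^2/e$. We apply Proposition~\ref{prop:main} to the conductor $m'$, with
\[
\eta=4\sigma_0(m)^3\sqrt m/e,\qquad N_1=m'\sqrt{\eta p},\qquad N_2=m'\sqrt{p/\eta},\qquad B\asymp N_1/p.
\]
Since $e\le m\le p^{2/7}$, both lengths lie in $[p^{1/4},p^{9/10}]$. The left side of \eqref{eq:star} is at most
\[
k\,p^{o(1)}\bigl(m^{1/2}p^{-1/4}+m^{7/4}p^{-1/2}\bigr)\le p^{-\delta}.
\]
This contradicts Proposition~\ref{prop:main}(1). So $K'=\Q(x)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem III(2)]
Suppose that $\varphi_{E,p}$ is reducible. By part (1) and Mazur's theorem, $F=\Q(x)$ is a real quadratic field. Let $\chi$ be its character, and let $x'$ be the conjugate of $x$. Apply Proposition~\ref{prop:main}(2) to the trivial character and to $\chi$, and add the two results:
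\[
2H-(1+\chi(p))\pair{wx}x-(1-\chi(p))\pair{wx'}x=o(H).
\]
We have $wx\ne x$. So \eqref{eq:kappa} forces $\chi(p)=-1$ and $wx'=x$.

Let $\lambda$ now be the isogeny character of a pair over $F$ representing $x$. At the unique place above $p$, the character $\lambda^{12}$ equals $\chi_p^a$ on inertia, with $a\in\{0,4,6,8,12\}$ \cite[Propositions 1.2 and 1.3]{Da}. The dual isogeny has exponent $12-a$ and is conjugate to the given one. Hence $a=6$, and the same reference gives $p\equiv3\pmod4$. The character $\lambda^{12}$ is unramified away from $p$ \cite[Propositions 1.4 and 1.5]{Da}. So the sixth power of $\xi=\lambda^2\chi_p^{-1}$ is unramified everywhere. The image of $\xi$ therefore has order at most $6h_F\ll m$.

Consider the primes $q$ with $5\le q<\sqrt p/2$ and $\chi(q)=\bigl(\frac qp\bigr)=1$. By the zero-free half-plane, there are $\gg\sqrt p/\log p$ of them. For each one, choose a place of $F$ above $q$, and let $\xi_q$ be the value of $\xi$ at a Frobenius element there. We use \cite[Propositions 1.4, 1.6 and 1.8]{Da}.

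If the reduction is potentially multiplicative, then $\xi_q\equiv q^{\pm1}\pmod p$. This happens for $O(m)$ of these primes. Otherwise
\[
\xi_q+\xi_q^{-1}+2\equiv t_q^2/q\pmod p,
\]
where the integer $t_q$ satisfies $|t_q|\le2\sqrt q$, and $t_q^2-4q$ is a square modulo $p$. Since $-q$ is not a square modulo $p$, we have $t_q\ne0$.

Suppose that $\xi_q=\xi_{q'}$ for two distinct primes of this second kind. Then $t_q^2q'$ and $t_{q'}^2q$ are congruent modulo $p$ and lie in $(0,p)$. So they are equal, which is impossible because $qq'$ is not a square. The values $\xi_q$ are therefore distinct. Hence $\sqrt p/\log p\ll m$, which contradicts the hypothesis on $p$.
\end{proof}

\end{document}
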